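\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\diam}{diam}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ubd}{\overline{\dim}_{\mathrm B}\,}

\begin{document}

\title[Non-wandering geodesic rays]
{The non-wandering set of a group of mapping classes
acting on the geodesic rays from a cusp}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{57K20, 20F65, 30F60, 37E10, 28A80}

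\begin{abstract}
The geodesic rays issuing from a cusp of a finite-area orientable hyperbolic surface form a circle, on which the mapping class group acts. For an arbitrary subgroup, we identify the non-wandering set and find its Hausdorff and box dimensions. When these are positive, we count the components of the wandering domain asymptotically. We also answer a question of Bowditch and Sakuma: the non-wandering set need not be porous, but it has a quasisymmetrically invariant property which forces its dimension to be less than $1$.
\end{abstract}

\maketitle

\section{Introduction}\label{SA}

Let $\Sigma$ be an orientable hyperbolic surface, complete and of finite area, with one of its cusps singled out. The geodesic rays which come out of this cusp form a circle, $T$. It is acted on by the group, $\Map(\Sigma)$, of mapping classes that preserve the cusp. For a surface with a single cusp, Bowditch and Sakuma \cite[Theorem 2.1]{BoS} proved that the non-wandering set of this action has Hausdorff dimension less than $1$. Their proof encloses it in a small set, and identifies neither the set nor its dimension. They also raised the problem of describing the actions of subgroups, and asked whether the bound on dimension can be traced to a property invariant under quasisymmetry.

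Our aim is to settle these matters, for any number of cusps and for every subgroup $H$ of $\Map(\Sigma)$. We show that the non-wandering set of $H$ is the closure of the set of rays with non-trivial stabiliser, and that $H$ acts properly discontinuously on the complement (Theorem \ref{B1}). We give the exact dimension of this set, and the asymptotics of its gaps (Theorem \ref{B2}). Finally, we answer the question on quasisymmetry affirmatively (Theorem \ref{B3}). The loop-cutting construction of \cite{BoS} is not used. Its place is taken by H\"older's theorem on free actions on the line.

Apart from \cite{BoS}, the closest earlier work concerns closed surfaces. Lenzhen and Souto \cite{LeS} estimated the Hausdorff dimension of the set of complete geodesics that fail to cross some minimal lamination. For the whole mapping class group, the non-wandering set turns out to be the analogue of their set for rays. Basmajian and Parlier \cite{BaP} proved that the critical exponents of subsurfaces are reverse well-ordered, with finite multiplicities, and noted that the largest one below $1$ determines the dimension of the set of non-filling geodesics. We need a version of their ordering theorem for cusped surfaces, which we prove in Section \ref{SE}. For surfaces with boundary, the corresponding action on rays underlies the orderings studied by Short and Wiest \cite{ShW}.

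\section{Actions}\label{SB}

Write $\Sigma=\HH^2/\Gamma$, where $\HH^2$ is the upper half-plane. We exclude the thrice-punctured sphere, whose mapping class group is finite. Place the chosen cusp at $\infty$, with stabiliser $Z=\langle z\mapsto z+1\rangle$. For $x\in\RR$, let $\ell_x$ be the geodesic from $\infty$ to $x$. Its projection to $\Sigma$ is a \emph{ray}, and the space of rays is $T=\RR/\ZZ$. We identify subsets of $T$ with their preimages in $\RR$. A \emph{gap} of a closed set is a component of its complement.

Elements of $M=\Map(\Sigma)$ may reverse orientation and permute the other cusps. By a \emph{lift} of $h\in M$ we mean the boundary map of a lift of $h$ to $\HH^2$ which fixes $\infty$. This is a homeomorphism of $\RR$, unique up to $Z$, and so $M$ acts on $T$ (see \cite[Section 2]{BoS}). Let $\Fix(h)\subseteq T$ be the fixed set of $h$. Following \cite{BoS}, call an open set $U\subseteq T$ \emph{wandering} for $H\le M$ if $hU\cap U=\emptyset$ for every $h\in H\setminus\{1\}$. Let $W_H$ be the union of these sets, and let $N_H=T\setminus W_H$ be the \emph{non-wandering set}.

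Let $\cL$ be the set of non-empty compact geodesic laminations of $\Sigma$. For $\lambda\in\cL$, let $\tilde\lambda$ be its preimage in $\HH^2$, and let $U(\lambda)$ be the component of $\Sigma\setminus\lambda$ containing the chosen cusp. Let $D(\lambda)$ be the lift of $U(\lambda)$ which contains a horoball at $\infty$, and $G(\lambda)\le\Gamma$ its stabiliser. Let $K(\lambda)\subseteq T$ be the set of rays disjoint from $\lambda$.

\begin{thm}\label{B1}
For every subgroup $H\le M$ we have
\[
N_H=\overline{\bigcup_{h\in H\setminus\{1\}}\Fix(h)},
\]
and $H$ acts freely and properly discontinuously on $W_H$. For the whole group, $N_M=\bigcup_{\lambda\in\cL}K(\lambda)$.
\end{thm}

A \emph{multicurve} is a disjoint union of simple closed geodesics, and its \emph{pieces} are the components of its complement. A \emph{cusp piece} is a set $V=U(\sigma)$, where $\sigma$ is a non-empty multicurve. We then write $D(V)$, $G(V)$, $K(V)$ for $D(\sigma)$, $G(\sigma)$, $K(\sigma)$, and put $\partial V=\overline V\setminus V$. Thus $K(V)\cup\{\infty\}$ is the limit set, $\Lambda G(V)$. We say that $h\in M$ is \emph{trivial on} a piece if some representative of $h$ preserves this open surface and restricts to a map isotopic to the identity.

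Write $\delta(G)$ for the critical exponent of a Fuchsian group, and $\delta(V)=\delta(G(V))$. It is classical that $\delta(V)$ is the Hausdorff dimension of $K(V)$, and that $1/2<\delta(V)<1$ \cite{Be,Pat,Su}.

\begin{thm}\label{B2}
Let $H\le M$, and let $\mathcal V$ be the set of cusp pieces on which some element of $H\setminus\{1\}$ is trivial.

{\rm(1)} If $\mathcal V=\emptyset$, then $N_H$ consists of simple rays and has box dimension $0$.

{\rm(2)} If $\mathcal V\ne\emptyset$, then $\delta=\max_{V\in\mathcal V}\delta(V)$ exists, and it is both the Hausdorff dimension and the box dimension of $N_H$.

{\rm(3)} In case {\rm(2)} there are constants $c_1,c_2>0$ such that, as $\epsilon\to0$, the $\epsilon$-neighbourhood of $N_H$ has measure asymptotic to $c_1\epsilon^{1-\delta}$, and the number of components of $W_H$ of length at least $\epsilon$ is asymptotic to $c_2\epsilon^{-\delta}$.
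\end{thm}

The Dehn twist about a simple closed geodesic $\gamma$ is trivial on $U(\gamma)$, and every cusp piece lies in some $U(\gamma)$. So for the whole group, the dimension is
\[
\dim N_M=\max_\gamma\delta(U(\gamma)).
\]

We turn to quasisymmetry. Let $E\ne T$ be closed. For a closed interval $I\subseteq\RR$ with $0<|I|\le1$, let $\rho(I)=\rho_E(I)$ be the length of the longest component of $I\setminus E$, divided by $|I|$. The set $E$ is \emph{porous} if $\inf_I\rho(I)>0$. This is the obvious candidate for the property sought in \cite{BoS}, but it fails for $N_M$, so we weaken it.

Say that $E$ is \emph{$c$-porous at $(x,r)$} if $\rho([x-r,x])\ge c$ and $\rho([x,x+r])\ge c$. Call $E$ \emph{nearly porous} if there is some $c>0$ such that for every $\kappa\in(0,1)$ there is an integer $n=n(\kappa)\geq 1$ with the following property. Each interval $I$ with $\rho(I)\ge\kappa$ contains a non-empty set $Q$ of at most $n$ points such that, for every $x\in(E\cap I)\setminus Q$, the set $E$ is $c$-porous at $(x,r)$ for some $r$ satisfying
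\[
\frac1n\left(\frac{d(x,Q)}{|I|}\right)^n\le\frac r{|I|}\le\kappa .
\]

\begin{thm}\label{B3}
Near porosity is invariant under quasisymmetries of $T$, and implies that the upper box dimension is less than $1$. The set $N_M$ is nearly porous, but not porous. For every $H\le M$ and every quasisymmetry $f$ of $T$, the upper box dimension of $f(N_H)$ is bounded by a constant less than $1$ which depends only on $\Sigma$ and the quasisymmetry constant of $f$.
\end{thm}

We end this section with some standard geometry. The horocycles of length $1$ cut off disjoint cusp neighbourhoods. These lift to open horoballs $B_q$, indexed by the parabolic points $q$, with $B_\infty=\{\operatorname{Im}z>1\}$. A point outside all the $B_q$ is \emph{thick}. The group $\Gamma$ acts cocompactly on the set of thick points. A semicircle of radius greater than $1/2$ crosses its translate by $1$. Hence a simple complete geodesic never leaves a horoball that it has entered, and every point within distance $\log2$ of $\tilde\lambda$, for $\lambda\in\cL$, is thick.

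We use the following facts (see \cite{CB,CEG}).
\begin{enumerate}
\item[(L1)] The space $\cL$ is compact in the Hausdorff topology. If $\lambda_k\to\lambda$, then every leaf of $\tilde\lambda$ is a limit of leaves of $\tilde\lambda_k$. So the condition that a geodesic crosses $\tilde\lambda$ transversely is open in the geodesic and $\lambda$ jointly.
\item[(L2)] Every $\lambda\in\cL$ contains a minimal lamination, and a minimal lamination is a limit of simple closed geodesics.
\item[(L3)] The set $\Sigma\setminus\lambda$ has finitely many components. The completion of each is the union of a compact set, finitely many cusps and finitely many spikes.
\end{enumerate}
The complement of $D(\lambda)$ in $\HH^2$ is the union of the closed half-discs erected on the gaps of $K(\lambda)$. In particular:
\begin{enumerate}
\item[(L4)] If an open interval misses $K(\lambda)$, then the closed half-disc erected on it misses $D(\lambda)$.
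\end{enumerate}

\section{Fixed rays}\label{SC}

This section describes the fixed set of a single mapping class. The description belongs to Nielsen--Thurston theory (cf.\ \cite{HT,CB}), and we prove the form that we need.

\begin{prop}\label{C1}
Each $h\in M\setminus\{1\}$ satisfies one of the following.

{\rm(1)} Every ray in $\Fix(h)$ is simple.

{\rm(2)} There are a power $h'\ne1$ of $h$, a cusp piece $V$ on which $h'$ is trivial, and $\lambda^\pm\in\cL$ with $G(\lambda^\pm)=G(V)$, such that
\[
K(V)\subseteq\Fix(h')\subseteq K(\lambda^+)\cup K(\lambda^-).
\]
The set $\Fix(h')\cup\{\infty\}$ is $G(V)$-invariant. Each ray in $\Fix(h')\setminus K(V)$ crosses $\partial V$ exactly once, and from there on it is simple and consists of thick points.

Moreover, if $h$ has infinite order, then some non-trivial power of $h$ fixes a ray.
\end{prop}

We first recall the structure of abelian subgroups. Call an orientation-preserving abelian group $L\le M$ \emph{reduced} if there is a multicurve $\sigma$, possibly empty, with the following property. The group $L$ preserves each component and each piece of $\sigma$, and its image in the mapping class group of each piece is either trivial or generated by a pseudo-Anosov class. We always take $\sigma$ minimal with this property. Every abelian subgroup of $M$ is finitely generated and has a reduced subgroup of finite index \cite{BLM,Iv}.

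Let $L\ne\{1\}$ be reduced. The components of $\HH^2\setminus\tilde\sigma$ will be called \emph{tiles}. A tile is \emph{rigid} or \emph{pseudo-Anosov} according to the action of $L$ on the piece that it covers. Write $\Lambda D$ for the set of ideal points of a tile $D$. Let $D_0$ be the tile containing $B_\infty$.

We define the \emph{front tiles}, each of which comes with an open interval $J\subseteq\RR$ and an element $t\in\Gamma$. If $D_0$ is pseudo-Anosov, then it is the only front tile, $J=\RR$, and $t$ generates $Z$. If $D_0$ is rigid, the front tiles are those adjacent to $D_0$. In this case, $J$ is the interval under the geodesic which separates the tile from $D_0$, and $t$ generates the stabiliser of that geodesic.

If a mapping class is trivial on a piece, then any lift which preserves a component of the preimage of that piece acts on its ideal points as an element of $\Gamma$. In particular, a class which is trivial on a cusp piece $V$ fixes $K(V)\subseteq T$ pointwise. Now let $\phi$ be a lift of $h\in L$ with a fixed point in $\RR$. We make three observations.
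\begin{enumerate}
\item[(a)] If $D_0$ is rigid, then $\phi$ acts on $\Lambda D_0$ as an element of $Z$, which must be the identity. So in all cases $\phi$ preserves each front tile and its interval.
\item[(b)] If $h$ is trivial on the piece covered by a front tile $D$, then $\phi$ agrees on $\Lambda D$ with $t^j$ for some $j=j(\phi)$. If $j\ne0$, then $\phi$ has an orbit tending to both ends of $J$, and so has no fixed point in $J$.
\item[(c)] Suppose that $D$ is a rigid front tile, and let $\gamma$ be the curve covered by the geodesic between $D_0$ and $D$. On the piece of $\sigma\setminus\gamma$ containing $\gamma$, the class $h$ is a power of the Dehn twist about $\gamma$, with exponent $\pm j(\phi)$. As $\sigma$ is minimal, this exponent cannot vanish for all $h\in L$.
\end{enumerate}

A pseudo-Anosov piece carries stable and unstable measured laminations, $\mu^+$ and $\mu^-$. Each end of the piece lies in a crown of $\mu^\pm$, that is, an annular complementary region with a finite, non-zero number of spikes. So a pseudo-Anosov front tile contains a $t$-invariant lifted crown of $\mu^\pm$. Its ideal vertices in $J$ form a set $\Pi^\pm$, which is a non-empty finite union of $\langle t\rangle$-orbits. For $x\in J$, the geodesic $\ell_x$ crosses $\tilde\mu^\pm$ unless $x\in\Pi^\pm$. If $x\in\Pi^\pm$, then the part of $\ell_x$ in the lifted crown is disjoint from its translates by the non-zero powers of $t$, since these move its two ends in the same direction. Its projection is therefore simple.

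\begin{lem}\label{C2}
Let $\phi$ be a lift of $h\in L$, and suppose that $h$ is pseudo-Anosov on the piece covered by a front tile. Then every fixed point of $\phi$ in the corresponding interval $J$ lies in $\Pi^+\cup\Pi^-$.
\end{lem}

\begin{proof}
Suppose that $x\in J\setminus(\Pi^+\cup\Pi^-)$ is fixed. For a leaf $l$ of $\tilde\mu^\pm$ crossing $\ell_x$, let $m(l)$ be the measure of the set of leaves of $\tilde\mu^\pm$ which cross $\ell_x$ above $l$. This is finite, since no leaf enters $B_\infty$. Choose leaves $l^\pm$ of $\tilde\mu^\pm$ with $m(l^\pm)>0$. With a suitable choice of signs, $m(\phi^{\pm k}l^\pm)=a^km(l^\pm)$, where $a>1$ is the dilatation.

The semicircles $\phi^kl^+$, for $k\ge0$, are therefore strictly nested. They shrink to $x$, for otherwise they would all cross one compact segment, and $m(\phi^kl^+)$ would be bounded. So their right endpoints decrease to $x$, which implies that $\phi(y)<y$ for all $y$ slightly greater than $x$. Using $l^-$ instead, we get $\phi^{-1}(y)<y$ for all such $y$. Since $\phi$ is increasing, this is a contradiction.
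\end{proof}

\begin{proof}[Proof of Proposition \ref{C1}]
If $h$ has finite order, then by Nielsen's theorem it is an isometry of some hyperbolic structure. A fixed ray is fixed pointwise by this isometry. The isometry is then a reflection, and the ray is simple. Simplicity does not depend on the structure, so (1) holds.

Otherwise, choose a power $h'$ which generates an infinite reduced group. If $D_0$ is pseudo-Anosov, then Lemma \ref{C2} gives $\Fix(h)\subseteq\Fix(h')\subseteq\Pi^+\cup\Pi^-$, so (1) holds. In this case $h'$ permutes the finite set $\Pi^+/Z$, so a power of it fixes a ray.

If $D_0$ is rigid, then it covers a cusp piece $V$, and some lift $\phi$ of $h'$ fixes $\Lambda G(V)$ pointwise. For $g\in G(V)$, the element $\phi g\phi^{-1}\in\Gamma$ agrees with $g$ on $\Lambda G(V)$, so it equals $g$. This gives the invariance of $\Fix(h')\cup\{\infty\}$. By (b) and (c), $\phi$ has no fixed point in the interval of a rigid front tile. In the other intervals, Lemma \ref{C2} applies.

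Let $\lambda^\pm$ be the union of the laminations $\mu^\pm$ of all the pseudo-Anosov pieces, together with those components of $\sigma$ which border no such piece. Then $U(\lambda^\pm)$ is obtained by attaching crowns to $V$ along some of its boundary curves. So $G(\lambda^\pm)=G(V)$, and $K(\lambda^\pm)$ is the union of $K(V)$ and the sets $\Pi^\pm$. The attached crowns contain no cusps, so they consist of thick points. This proves (2).
\end{proof}

\section{Wandering}\label{SD}

H\"older's theorem states that a group acting freely on $\RR$ by homeomorphisms is abelian (see \cite[Section 6]{Gh}). It reduces the first part of Theorem \ref{B1} to the following lemma.

\begin{lem}\label{D1}
No subgroup $L\cong\ZZ^2$ of $M$ preserves an open interval $I\subsetneq T$ and acts freely on it.
\end{lem}

\begin{proof}
Suppose that $L$ does so. We may assume that $L$ is reduced. Lift $I$ to a bounded interval of $\RR$, again called $I$, and identify $L$ with the group of lifts which preserve it. These lifts fix the endpoints of $I$. If $D_0$ is rigid, then $I$ misses $\Lambda D_0$, by (a). So in all cases $I$ lies in the interval $J$ of some front tile $D$.

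We claim that $I$ meets $\Lambda D$. If not, then $I$ lies in an $L$-invariant gap of $\Lambda D$ whose endpoints belong to $J$. When $D$ is rigid, this contradicts (b) and (c). When $D$ is pseudo-Anosov, let $t'$ generate the stabiliser of this gap in $\Gamma$. Then $L$ commutes with the non-elementary group $\langle t,t'\rangle$. This is impossible, since a pseudo-Anosov class fixes no non-trivial, non-peripheral conjugacy class in the fundamental group of its piece.

Let $L_0\le L$ consist of the elements which are trivial on the piece covered by $D$. As $L/L_0$ is cyclic, $L_0\ne\{1\}$. By the claim and the freeness of the action, the homomorphism $j:L_0\to\ZZ$ of (b) is injective. Hence $L_0\ne L$, and $D$ is pseudo-Anosov. Also, a non-trivial element of $L_0$ has no fixed point in $J$, so $I=J$. Thus $L$ acts freely on $\Pi^+$, preserving its order. But $\Pi^+$ is order-isomorphic to $\ZZ$, a contradiction.
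\end{proof}

\begin{proof}[Proof of Theorem \ref{B1}]
Let $X$ be the closure in the statement, and put $\Omega=T\setminus X$. Clearly $X\subseteq N_H$, and $H$ acts freely on $\Omega$. It is enough to show that this action is properly discontinuous, since every point of $\Omega$ then has a wandering neighbourhood.

If $\Omega=T$, then $H$ is a torsion group by Proposition \ref{C1}. It is therefore finite, as $M$ is virtually torsion-free. Otherwise, each component $I$ of $\Omega$ is an interval. Its stabiliser in $H$ acts freely on it, so is torsion-free and abelian, and hence finitely generated. By Lemma \ref{D1}, the stabiliser is trivial or is generated by one homeomorphism without fixed points in $I$. It thus acts properly discontinuously on $I$. A compact subset of $\Omega$ meets only finitely many components, so $H$ acts properly discontinuously on $\Omega$.

Now put $K=\bigcup_{\lambda\in\cL}K(\lambda)$. This is closed, by (L1). It contains every simple ray. Indeed, if a simple ray does not end in a cusp, then it accumulates on a member of $\cL$, which it does not cross. If it does end in a cusp, then a regular neighbourhood of the ray and its cusps is a pair of pants. Some boundary curve of this is non-peripheral, and the ray misses the corresponding geodesic. Proposition \ref{C1} now gives $N_M\subseteq K$.

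Conversely, let $x\in K(\lambda)$. By (L2), we may assume that $\lambda$ is a limit of simple closed geodesics $\gamma_k$. Given $y>0$, we have $x+iy\in D(\gamma_k)$ for large $k$. By (L4), $K(\gamma_k)$ then meets $(x-y,x+y)$. (Compare \cite[Section 2]{LeS}.) Since the Dehn twist about $\gamma_k$ fixes $K(\gamma_k)$ pointwise, we get $x\in N_M$.
\end{proof}

\section{Counting segments}\label{SE}

Write $\ubd$ for upper box dimension. The first two parts of Theorem \ref{B2} will follow from the next proposition. Its first part is essentially due to Birman and Series \cite{BiS}, and its third is a cusped version of the ordering statement in \cite[Theorem 1.5]{BaP}.

\begin{prop}\label{E1}
{\rm(1)} The set of simple rays has box dimension $0$.

{\rm(2)} If $\cF\subseteq\cL$ is non-empty, then
$\ubd\bigcup_{\lambda\in\cF}K(\lambda)\le\sup_{\lambda\in\cF}\delta(G(\lambda))$.

{\rm(3)} On any non-empty set of cusp pieces, $\delta(V)$ attains a maximum, and does so only finitely often.
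\end{prop}

Put $o=i$ and $|g|=d(o,go)$. Fix a compact set $F\ni o$ of thick points whose translates cover all thick points, and let $d_0=\diam F$. In this section, a \emph{segment} is an oriented geodesic segment in $\HH^2$, possibly a point, with thick endpoints. A \emph{family} is a $\Gamma$-invariant set of segments. Given a family $\cA$, let $\Gamma(\cA)$ be the set of $g\in\Gamma$ such that some member of $\cA$ runs from $F$ to $gF$. For $s>0$, put
\[
P_s(\cA)=\sum_{g\in\Gamma(\cA)}e^{-s|g|}.
\]
Finiteness of $P_s$ is unaffected by moving the endpoints of the segments a bounded distance.

Let $\cA_1\cA_2$ be the family of segments which consist of a member of $\cA_1$ followed by a member of $\cA_2$. Each $g\in\Gamma(\cA_1\cA_2)$ is a product $g_1g_2$, with $g_k\in\Gamma(\cA_k)$ and $|g_1|+|g_2|\le|g|+6d_0$. Therefore
\begin{equation}\label{prod}
P_s(\cA_1\cA_2)\le b\,P_s(\cA_1)P_s(\cA_2),\qquad\text{where }b=e^{6sd_0}.
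\end{equation}

\begin{lem}\label{E2}
Let $X\subseteq\RR$ be bounded, and suppose that $x+iy_0$ is thick for all $x\in X$. Let $\cA$ be a family containing every segment that runs vertically down from one of these points, and suppose that $P_s(\cA)<\infty$. Suppose also either that $s\ge1/2$, or that no $\ell_x$ with $x\in X$ leaves a horoball below height $y_0$. Then $\ubd X\le s$.
\end{lem}

\begin{proof}
Let $0<\epsilon<y_0$. For $x\in X$, let $x+iy$ be the lowest thick point of $\ell_x$ with $\epsilon\le y\le y_0$. It lies in $gF$ for some $g\in S\,\Gamma(\cA)$, where $S\subseteq\Gamma$ is a fixed finite set with $X+iy_0\subseteq SF$. Assign $x$ to $g$. Note that $y$ is comparable to $e^{-|g|}$, uniformly in $x$ and $\epsilon$.

If $y=\epsilon$, then $x$ is within $O(\epsilon)$ of $\operatorname{Re}(go)$. If $y>\epsilon$, then at $x+iy$ the geodesic $\ell_x$ enters one of the boundedly many horoballs $B_q$ that touch $gF$. This horoball has euclidean diameter at most $2y$ and contains $x+i\epsilon$. Hence $|x-q|\le\sqrt{2y\epsilon}$, and under the second alternative we even have $x=q$.

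As $y\ge\epsilon$, in every case the points assigned to $g$ are covered by $O(e^{-s|g|}\epsilon^{-s})$ intervals of length $\epsilon$. Now sum over $g$.
\end{proof}

Let $\cS$ be the family of segments which consist entirely of thick points and whose projections do not cross themselves.

\begin{lem}\label{E3}
$P_s(\cS)<\infty$ for every $s>0$.
\end{lem}

\begin{proof}
We use the argument of \cite{BiS}. Fix an ideal triangulation of $\Sigma$. After a small perturbation, a member of $\cS$ of length at most $r\ge1$ projects to an embedded path which crosses the edges $O(r)$ times. (A path that winds round a closed geodesic is perturbed to a spiral.) Between its first and last crossings, the path consists of disjoint arcs which cut off corners of triangles. Its sequence of crossings is determined by the number of arcs at each corner, together with the positions and directions of the first and last crossings. So the number of possible sequences is bounded by a polynomial in $r$. For a segment from $F$ to $gF$, the sequence determines $g$ up to boundedly many choices. Thus $\Gamma(\cS)$ has polynomial growth.
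\end{proof}

\begin{lem}\label{E4}
Let $C$ be a component of $\Sigma\setminus\lambda$, where $\lambda\in\cL$. Let $\cA_C$ be the family of segments which lie in the closure of a lift of $C$. Then $P_s(\cA_C)<\infty$ for $s>\delta(\pi_1C)$.
\end{lem}

\begin{proof}
Cut off the spikes of $C$ by geodesic arcs, so far out that every point of a spike is within distance $1/2$ of both its infinite sides. A lifted spike is convex and consists of thick points. Any segment in it is uniformly close to a segment of a leaf, which belongs to $\cS$.

A member of $\cA_C$ either lies in one lifted spike, or splits into three segments as follows. The first and last are points or lie in spikes. The endpoints of the middle one lie over a fixed compact part of the completion of $C$, by (L3). They are thus uniformly close to an orbit of the stabiliser of the lift of $C$. So $P_s$ of the family of middle segments is bounded by a multiple of the Poincar\'e series of $\pi_1C$. Now apply \eqref{prod} and Lemma \ref{E3}.
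\end{proof}

The next lemma makes these estimates uniform in the lamination. For $\cF\subseteq\cL$, let $\cA(\cF)$ be the family of segments which project into $U(\lambda')$ for some $\lambda'\in\cF$.

\begin{lem}\label{E5}
Let $\cF\subseteq\cL$ and $\lambda\in\cL$. Let $\cC$ be the set of components $C$ of $\Sigma\setminus\lambda$ for which $\pi_1C$ is conjugate into $G(\lambda')$ for some $\lambda'\in\cF$. Suppose that $s>1/2$, and that $s>\delta(\pi_1C)$ for all $C\in\cC$. Then $\lambda$ has a neighbourhood $\cU$ with $P_s(\cA(\cF\cap\cU))<\infty$.
\end{lem}

\begin{proof}
Put $\cA_\infty=\cS\cup\bigcup_{C\in\cC}\cA_C$. By Lemmas \ref{E3} and \ref{E4}, $P_s(\cA_\infty)<\infty$.

We claim that if $g\notin\Gamma(\cA_\infty)$, then $g\notin\Gamma(\cA(\cF\cap\cU))$ for all sufficiently small $\cU$. If not, there are $\lambda_k\in\cF$ tending to $\lambda$, and segments $\eta_k$ from $F$ to $gF$ which project into $U(\lambda_k)$. We may assume that the $\eta_k$ converge to a segment $\eta$. By (L1), $\eta$ does not cross $\tilde\lambda$. It does not lie in a leaf, as $g\notin\Gamma(\cS)$. So it lies in the closure of a lift of some component $C$, and its midpoint projects into $C$. Choose a compact connected subsurface of $C$ which carries $\pi_1C$ and has this projected midpoint in its interior. For large $k$, the subsurface misses $\lambda_k$ and meets the projection of $\eta_k$, so it lies in $U(\lambda_k)$. Hence $C\in\cC$ and $g\in\Gamma(\cA_\infty)$. This contradiction proves the claim.

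Choose $R>0$ so that the terms of $P_s(\cA_\infty)$ with $|g|\ge R-2d_0$ sum to less than $1/(4b)$. Call a segment a \emph{block} if its terminal point is its first thick point at distance at least $R$ from its initial point. Let $\cK$ be the family of all blocks. A block is a segment of length at most $R$, followed by a point or by a chord of a horoball. If $t$ is parabolic, then $|t^k|=2\log|k|+O(1)$. As $s>1/2$, it follows that the family of chords has finite $P_s$. By \eqref{prod}, so has $\cK$.

Choose a finite set $S\subseteq\Gamma(\cK)$ such that the terms of $P_s(\cK)$ outside $S$ sum to less than $1/(4b)$. By the claim, there is a neighbourhood $\cU$ such that $\cA=\cA(\cF\cap\cU)$ satisfies $S\cap\Gamma(\cA)\subseteq\Gamma(\cA_\infty)$. Every $g\in\Gamma(\cK)$ has $|g|\ge R-2d_0$, so we get
\[
P_s(\cA\cap\cK)<\frac1{4b}+\frac1{4b}=\frac1{2b}.
\]
Each member of $\cA$ consists of some number $k\ge0$ of members of $\cA\cap\cK$, followed by a segment of length less than $R$. By \eqref{prod}, $P_s(\cA)$ is at most a constant times $\sum_k2^{-k}$.
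\end{proof}

\begin{proof}[Proof of Proposition \ref{E1}]
(1) Apply Lemmas \ref{E2} and \ref{E3}, with $y_0=1$ and $\cA=\cS$.

(2) The supremum is at least $\delta(Z)=1/2$. If $s$ exceeds it, then Lemma \ref{E5} applies at every point of the compact space $\cL$. Hence $P_s(\cA(\cF))<\infty$, and we can apply Lemma \ref{E2} with $y_0=1$.

(3) If this fails, then there are distinct cusp pieces $V_k$ with $\delta(V_k)$ non-decreasing. Let $\delta>1/2$ be the limit of these exponents. We may assume that $\partial V_k\to\lambda$ in $\cL$.

Recall that if $G'\le G$ are non-elementary finitely generated Fuchsian groups with $\Lambda G'\ne\Lambda G$, then $\delta(G')<\delta(G)$ \cite[Proposition 2]{DOP}. Let $C$ be a component of $\Sigma\setminus\lambda$ with $\delta(\pi_1C)\ge\delta$. If a conjugate of $\pi_1C$ lies in $G(V_k)$, then the two groups must have the same limit set. So $V_k$ is the projection of the interior of the convex hull of $\Lambda\pi_1C$. For each $C$, this happens for at most one $k$. Discard these finitely many $V_k$, and let $\cF$ consist of the remaining $\partial V_k$. Lemma \ref{E5} now applies with some $s<\delta$. Since $D(V_k)$ is convex and contains $o$, we have $G(V_k)\subseteq\Gamma(\cA(\{\partial V_k\}))$. Thus $\delta(V_k)\le s$ for all large $k$, a contradiction.
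\end{proof}

\begin{proof}[Proof of Theorem \ref{B2}(1) and (2)]
If $\mathcal V=\emptyset$, then every element of $H\setminus\{1\}$ satisfies Proposition \ref{C1}(1). The set of simple rays is closed, so the result follows from Theorem \ref{B1} and Proposition \ref{E1}(1).

Otherwise, the maximum $\delta$ exists by Proposition \ref{E1}(3). We have $K(V)\subseteq N_H$ for each $V\in\mathcal V$, so the Hausdorff dimension of $N_H$ is at least $\delta$. Let $\cF$ be the set of laminations $\lambda^\pm$ which Proposition \ref{C1}(2) provides for elements of $H$. By Theorem \ref{B1}, $N_H$ lies in the union of the set of simple rays and the closure of $\bigcup_{\lambda\in\cF}K(\lambda)$. Taking the closure does not alter box dimension, so $\ubd N_H\le\delta$ by Proposition \ref{E1}.
\end{proof}

We make two remarks on the value of $\dim N_M$. First, it approaches $1$ as $\Sigma$ degenerates (compare \cite{LeS}). Let $\gamma$ be a simple closed geodesic of length $l$, and put $\delta=\delta(U(\gamma))$. The bottom of the spectrum of $\HH^2/G(\gamma)$ is $\delta(1-\delta)$ \cite{Pat,Su}. Test it on the function which is $1$ on the convex core and falls linearly to $0$ across a collar of width $1$. This gives $\delta(1-\delta)\le l\sinh(1)/\pi$, and so $\dim N_M>1-l$.

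Secondly, if $\Sigma$ is a once-punctured torus, then $U(\gamma)$ is a pair of pants with boundary lengths $0,l,l$. Its group is conjugate to a subgroup of index $2$ in the Hecke group $\langle z\mapsto z+w,\ z\mapsto-1/z\rangle$, where $w=2\cosh(l/2)$. The exponent of this group decreases with $w$ (see \cite{PhS,So}), so $\dim N_M$ is its value for the shortest closed geodesic. That geodesic has $w\le3$, with equality for the modular torus. Hence the least possible dimension is the exponent for $w=3$, which lies between $0.750$ and $0.754$ \cite{So}.

\section{Gaps}\label{SF}

Here we prove Theorem \ref{B2}(3). For limit sets themselves, asymptotics of this kind go back to \cite{KeK,OS,PaP}. Write $E^\epsilon$ for the $\epsilon$-neighbourhood of a set $E$, and $|\cdot|$ for Lebesgue measure.

For each $h\in H$ satisfying Proposition \ref{C1}(2), fix a choice of $h'$ and $V$. By Proposition \ref{E1}(3), only finitely many of these pieces, say $V_1,\dots,V_m$, have exponent $\delta$, and the exponents of the others are bounded away from $\delta$. Let $E_k$ be the closure of the union of the sets $\Fix(h')$ belonging to $V_k$. The proof of Theorem \ref{B2}(2) shows that
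\begin{equation}\label{dec}
N_H=E_1\cup\dots\cup E_m\cup E',\qquad\text{where }\ubd E'<\delta.
\end{equation}
In particular, $m\ge1$.

Fix one of these pieces, $V=V_k$, and put $E=E_k$ and $G=G(V)$. Let $Y=\partial D(V)/G$, a finite union of circles. Given a gap $J$ of $K(V)$ in $T$, let $x_J\in T$ be its midpoint, and let $u_J\in Y$ be the image of the highest point of the semicircle over $J$. The gaps correspond bijectively to the common perpendiculars in $\HH^2/G$ from the cusp neighbourhood $\overline{B_\infty}/Z$ to the funnels. The perpendicular for $J$ runs from $x_J+i$ to $u_J$, and has length $\log(2/|J|)$.

We use the theorem of Parkkonen and Paulin \cite[Theorems 1 and 2]{PaP}. It states that the number of common perpendiculars of length at most $r$ is asymptotic to a positive multiple of $e^{\delta r}$, and that their two ends equidistribute jointly towards the product of the skinning measures. Its hypotheses are that the Bowen--Margulis measure is finite and mixing, and that the skinning measures are finite and non-zero. The first holds for $G$ by \cite{Su,Bab}. The second holds because $T$ and $Y$ are compact and $\Lambda G$ is infinite. Thus, writing $\Delta$ for a unit point mass, we have the weak convergence
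\begin{equation}\label{equi}
\epsilon^\delta\sum_{|J|\ge\epsilon}\Delta_{(x_J,u_J)}\longrightarrow\nu\otimes\nu'
\qquad(\epsilon\to0).
\end{equation}
Here $\nu=\nu_k$ and $\nu'$ are finite non-zero measures on $T$ and $Y$, and $\nu$ lies in the class of the Patterson--Sullivan measure of $G$.

\begin{lem}\label{F1}
For each gap $J$ of $K(V)$, the set $E\cap\overline J$ has box dimension $0$.
\end{lem}

\begin{proof}
Let $x\in E\cap J$. Below the semicircle over $J$, the geodesic $\ell_x$ consists of thick points and its projection does not cross itself. Indeed, these conditions hold on each $\Fix(h')$ by Proposition \ref{C1}, and they pass to limits. Lemmas \ref{E2} and \ref{E3}, with $y_0$ small, show that $E\cap J_0$ has box dimension $0$ for each compact interval $J_0\subseteq J$.

Let $t$ generate the stabiliser of $J$ in $G$, and take $J_0$ to be a fundamental interval for $t$. The set $E\cap J$ is $t$-invariant, and the maps $t^j|J_0$ are uniformly Lipschitz. All but $O(\log(1/\epsilon))$ of the intervals $t^jJ_0$ lie within $\epsilon$ of an end of $J$. The lemma follows.
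\end{proof}

\begin{lem}\label{F2}
As $\epsilon\to0$, Lebesgue measure on $E^\epsilon$, multiplied by $\epsilon^{\delta-1}$, converges weakly to a positive multiple of $\nu$.
\end{lem}

\begin{proof}
Given $\tilde u\in\partial D(V)$, lying over a gap $J$, let $\alpha_{\tilde u}$ be the orientation-preserving isometry of $\HH^2$ which takes the half-disc over $(0,1)$ to that over $J$, and takes $(1+i)/2$ to $\tilde u$. As $E\cup\{\infty\}$ is $G$-invariant, the set $E(u)=\alpha_{\tilde u}^{-1}(E\cap\overline J)\subseteq[0,1]$ depends only on the image $u\in Y$ of $\tilde u$. It varies continuously with $u$ in the Hausdorff metric. So
\[
f(u,r)=r\,\bigl|E(u)^{1/r}\cap[0,1]\bigr|
\]
is a positive continuous function on $Y\times(0,\infty)$. Since $Y$ is compact, the sets $E(u)$ are uniformly Lipschitz images of finitely many sets $E\cap\overline J$. Hence Lemma \ref{F1} gives $f(u,r)=O(\min\{r,r^{1/2}\})$.

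When $\tilde u$ is the highest point of its semicircle, $\alpha_{\tilde u}$ is affine. The endpoints of $J$ belong to $E$, and therefore
\[
\epsilon^{\delta-1}|E^\epsilon\cap J|=\epsilon^\delta f(u_J,|J|/\epsilon).
\]
As $K(V)$ has measure $0$, we need only sum over the gaps. Fix $0<a<a'$. By \eqref{equi}, there are $O(y^{-\delta})$ gaps of length at least $y$, for all $y>0$. Summing over dyadic ranges of length, we find that the gaps with $|J|<a\epsilon$ contribute mass $O(a^{1-\delta})$, and those with $|J|\ge a'\epsilon$ contribute mass $O((a')^{1/2-\delta})$. Both bounds are uniform in $\epsilon$.

Now apply \eqref{equi} with $r\epsilon$ in place of $\epsilon$, for each $r\in[a,a']$. It shows that the contribution of the remaining gaps converges weakly to
\[
\left(\int_Y\int_a^{a'}f(u,r)\,\delta r^{-\delta-1}\,dr\,d\nu'(u)\right)\nu .
\]
Since $1/2<\delta<1$, we can let $a\to0$ and $a'\to\infty$.
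\end{proof}

\begin{proof}[Proof of Theorem \ref{B2}(3)]
Let $j\ne k$. We first show that $\nu_k(E_j)=0$. The pieces $V_j$ and $V_k$ are distinct and have equal exponents, so $V_k\not\subseteq V_j$, by the result of \cite{DOP} quoted above. Both contain the cusp, so $\partial V_j$ meets $V_k$. It therefore crosses a closed geodesic which fills $V_k$. By ergodicity of the Bowen--Margulis measure of $G(V_k)$, $\nu_k$-almost every ray accumulates on this closed geodesic in the unit tangent bundle, and so crosses $\partial V_j$ infinitely often. By Proposition \ref{C1}, a ray in $E_j$ crosses $\partial V_j$ at most once. Thus $\nu_k(E_j)=0$.

For any $\eta>0$, Lemma \ref{F2} bounds $\limsup_{\epsilon\to0}\epsilon^{\delta-1}|E_k^\epsilon\cap E_j^\epsilon|$ by a fixed multiple of $\nu_k(\overline{E_j^\eta})$. As $E_j$ is closed, this tends to $0$ with $\eta$. So $|E_k^\epsilon\cap E_j^\epsilon|=o(\epsilon^{1-\delta})$. Now \eqref{dec} and Lemma \ref{F2} give $|N_H^\epsilon|\sim c_1\epsilon^{1-\delta}$ with $c_1>0$.

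Finally, Lapidus and Pomerance \cite{LaP} proved that, for a compact null subset of the line and $0<\delta<1$, such an asymptotic formula holds if and only if the $j$th longest bounded gap has length asymptotic to a positive multiple of $j^{-1/\delta}$. Cutting $T$ at a point of $N_H$, we obtain the count of components of $W_H$.
\end{proof}

\section{Quasisymmetries}\label{SG}

It remains to prove Theorem \ref{B3}. That cusps obstruct porosity is already visible in Fraser's computation of the Assouad dimension of limit sets \cite{Fr}. For other weakenings of porosity, and their behaviour under quasiconformal maps, see \cite{KiV}. Our first two lemmas apply to any closed set $E\ne T$.

\begin{lem}\label{G1}
If $E$ is nearly porous and $f$ is a quasisymmetry of $T$, then $fE$ is nearly porous. The constants depend only on those of $E$ and $f$.
\end{lem}

\begin{proof}
Lift $f$ to $\RR$. By the standard power estimate for quasisymmetries (see \cite[Chapter 11]{He}), there is some $k\ge1$ such that
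\begin{equation}\label{qs}
\frac1k\left(\frac{|J|}{|I|}\right)^k\le\frac{|fJ|}{|fI|}\le k\left(\frac{|J|}{|I|}\right)^{1/k}
\end{equation}
whenever $I$ and $J$ are intersecting intervals with $|J|\le|I|$.

Suppose that $\rho_{fE}(fI)\ge\kappa'$. Then $\rho_E(I)\ge\kappa$, where $\kappa=(\kappa'/k)^k$. Take $n$ and $Q$ as in the definition. Given $x\in(E\cap I)\setminus Q$, take the corresponding $r$, and let $r'$ be the larger of the two numbers $|f(x\pm r)-f(x)|$. By \eqref{qs}, the smaller is at least $r'/k$, and $fE$ is $(c^k/k^2)$-porous at $(f(x),r')$. Again by \eqref{qs},
\[
\kappa'\ge\frac{r'}{|fI|}\ge\frac1{kn^k}\left(\frac{d(x,Q)}{|I|}\right)^{nk}
\ge\frac1{kn^k}\left(\frac{d(f(x),fQ)}{k|fI|}\right)^{nk^2}.
\]
So the set $fQ$ serves for $fI$, with a constant depending only on $n$ and $k$.
\end{proof}

\begin{lem}\label{G2}
If $E$ is nearly porous, then $\ubd E\le s$ for some $s<1$ which depends only on $c$, the function $n$, and the length of the longest gap of $E$.
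\end{lem}

\begin{proof}
Decreasing $c$, we can assume that $\rho([0,1])\ge c$. Call a half-open dyadic interval \emph{good} if its closure has $\rho\ge c/4$. Choose an integer $m$ with $2^{-m}\le c/12$, and put $\kappa=2^{-m-2}$ and $n=n(\kappa)$. The \emph{children} of a good interval $I$ are the maximal good subintervals which meet $E$ and have length at most $2^{-m}|I|$. They are disjoint. Let $a_j|I|$ be the total length of the children of length $2^{-j}|I|$. Some dyadic subinterval of $I$ of length $2^{-m}|I|$ misses $E$, so
\[
\sum_ja_j\le1-2^{-m}.
\]

Take the set $Q$ for $\overline I$, and let $x\in(E\cap I)\setminus Q$, with corresponding scale $r$. The dyadic interval $J\ni x$ with $2r\le|J|<4r$ is good, and $|J|\le2^{-m}|I|$. So $x$ lies in a child of length greater than $r$. Consequently, if a point $x\in E\cap I$ lies in no child of length greater than $2^{-j}|I|$, then
\[
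d(x,Q)\le(n2^{-j})^{1/n}|I|\le2\cdot2^{-j/n}|I|.
\]
The set of such points meets at most $6n\,2^{j(1-1/n)}$ dyadic intervals of length $2^{-j}|I|$. In particular, $a_j\le6n\,2^{-j/n}$. Summing over the children $I'$ of $I$, we get, for $s<1$,
\[
\sum_{I'}\left(\frac{|I'|}{|I|}\right)^s=\sum_ja_j2^{j(1-s)}
\le1-2^{-m}+6n\sum_{j\geq0}2^{-j/n}\bigl(2^{j(1-s)}-1\bigr).
\]
The last sum tends to $0$ as $s\to1$. Fix $s\in(1-1/n,1)$ for which the right-hand side is some $\theta<1$.

We claim that, for every good $I$ and every $j\ge0$, at most $A2^{js}$ dyadic subintervals of $I$ of length $2^{-j}|I|$ meet $E$, where $A=6n/(1-\theta)$. By induction on $j$, at most $\theta A2^{js}$ of them lie in children of length greater than $2^{-j}|I|$. By the estimate above, there are at most $6n\,2^{js}$ others. This proves the claim. Now take $I=[0,1)$.
\end{proof}

From now on, $E=N_M=\bigcup_{\lambda\in\cL}K(\lambda)$.

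\begin{lem}\label{G3}
There is some $c>0$ such that $N_M$ is $c$-porous at $(x,r)$ whenever $x+ir$ is thick.
\end{lem}

\begin{proof}
Suppose that the points $x_k+ir_k$ are thick and that $\rho([x_k,x_k+r_k])\to0$. (Intervals on the left are treated in the same way.) Let $\alpha_k(z)=x_k+r_kz$, and choose $g_k\in\Gamma$ with $g_k\alpha_k(i)\in F$. Passing to a subsequence, we may assume that $g_k\alpha_k$ converges to an isometry $\alpha$.

Each $u\in[0,1]$ is a limit of points $u_k$ with $\alpha_k(u_k)\in K(\lambda_k)$ for some $\lambda_k\in\cL$. The geodesic $g_k\alpha_k(\ell_{u_k})$ misses $\tilde\lambda_k$. By (L1), there is some $\lambda\in\cL$ such that $\alpha(\ell_u)$ does not cross $\tilde\lambda$. On the other hand, the geodesic flow of $\Sigma$ is ergodic. So for almost every $u$, the projection of $\alpha(\ell_u)$ is dense in the unit tangent bundle, and crosses every member of $\cL$. This is a contradiction.
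\end{proof}

For $q\ne\infty$, let $d_q$ be the euclidean diameter of $B_q$, so that
\[
B_q=\{x+iy\mid(x-q)^2+y^2<d_qy\}.
\]

\begin{lem}\label{G4}
Suppose that $x\in N_M\cap I$ and that $\ell_x$ meets $B_q$, where $q\ne\infty$. Then
\[
\rho(I)\,|I|\,d_q\le3\,(|x-q|+|I|)^2 .
\]
\end{lem}

\begin{proof}
Choose $\lambda$ with $x\in K(\lambda)$. Then $B_q\subseteq D(\lambda)$, since $B_q$ meets $\ell_x$ and misses $\tilde\lambda$. Put $a=\rho(I)|I|$, and assume that $a>0$. Let $x'$ be the midpoint of an open subinterval of $I$ of length $a$ which misses $N_M$. By (L4), $x'+ia/2\notin B_q$. In other words, $ad_q\le2(x'-q)^2+a^2/2$, and the inequality follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B3}]
For any cusp piece $V$, the set $K(V)\subseteq N_M$ contains a parabolic point $q\ne\infty$. Lemma \ref{G4}, with $x=q$, gives $\rho(I)\le3|I|/d_q$ for every interval $I\ni q$. So $N_M$ is not porous.

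To see that it is nearly porous, take $c$ from Lemma \ref{G3}. Let $\rho(I)\ge\kappa$, and put $y=\kappa|I|<1$. Let $Q$ consist of the endpoints of $I$ and the parabolic points $q\in I$ with $d_q>y$. Disjoint horoballs satisfy $|q-q'|^2\ge d_qd_{q'}$, so $Q$ has at most $3+1/\kappa$ elements.

Let $x\in(N_M\cap I)\setminus Q$. If $x+iy$ is thick, take $r=y$. Otherwise, $x+iy$ lies in some $B_q$ with $q\ne\infty$ and $d_q>y$. Whether or not $q$ lies in $I$, we have $0<d(x,Q)\le\min\{|x-q|,|I|\}$. So $\ell_x$ leaves $B_q$ at a thick point $x+ir$, where $r<y$ and $d_qr\ge(x-q)^2$. By Lemma \ref{G4},
\[
\frac r{|I|}\ge\frac\kappa3\left(\frac{|x-q|}{|x-q|+|I|}\right)^2
\ge\frac\kappa{12}\left(\frac{d(x,Q)}{|I|}\right)^2 .
\]
In both cases $N_M$ is $c$-porous at $(x,r)$. Thus $N_M$ is nearly porous, with $n(\kappa)=\lceil12/\kappa\rceil$.

The remaining assertions follow from Lemmas \ref{G1} and \ref{G2}, since $N_H\subseteq N_M$, and since \eqref{qs} gives a lower bound for the length of the longest gap of $f(N_M)$.
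\end{proof}

\end{document}
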